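\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\renewcommand{\phi}{\varphi}
\renewcommand{\models}{\vDash}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Gr}{\mathcal{G}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Con}{Con}
\DeclarePairedDelimiter{\set}{\{}{\}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{unnmdthm}{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem*{notation}{Notation}
\newtheorem{rem}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}

\title{Double-Membership Graphs as Disjoint Unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Adam-Day, Howe and Mennuni showed that the theory of the double-membership graph of a model of Anti-Foundation carries the same information as the set of consistency statements true in the model. We give a short proof, by writing the double-membership graph of a countable model as the disjoint union of all the graphs that the model contains.
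\end{abstract}

\noindent Let $\ZFA$ be $\ZFC$ with Anti-Foundation~\cite{fortihonsell,aczel} in place of Foundation. Joining two elements $x,y$ of a model $M$ of $\ZFA$ whenever $x\in y\in x$ produces a graph $M_1$, the \emph{double-membership graph} of $M$. Adam-Day and Cameron~\cite{ac} found that each finite connected graph occurs infinitely often among its connected components. Adam-Day, Howe and Mennuni~\cite{ahm} went on to determine all the components, and classified these graphs up to elementary equivalence. Our purpose is to simplify the proof of that classification, \cite[Theorem~4.14]{ahm}.

\begin{unnmdthm}[Theorem~\ref{thm:main}]
For $M,N\models\ZFA$, we have $M_1\equiv N_1$ if and only if $M$ and $N$ agree on every consistency statement.
\end{unnmdthm}

The proof in~\cite{ahm} builds a strategy for an Ehrenfeucht--Fra\"iss\'e game one move at a time. It works with \emph{regions}, that is, connected components as computed inside the models, and maintains four conditions on two growing unions of regions. Whenever a new region is entered, Anti-Foundation is invoked to supply an answer disjoint from everything used so far. The same paper notes that a related classification follows from Gaifman's locality theorem. We know of no other proof.

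Our argument needs no regions, no induction on moves and no locality theorem. It starts from the observation that, for countable $M$,
\[
M_1\cong\bigsqcup\set{G\mid G\text{ is a graph in }M}.
\]
A sentence about graphs holds in infinitely many of these summands if $M$ thinks it consistent, and in none otherwise. So, if $M$ and $N$ agree on consistency, then for each $k$ their summands can be paired off so that partners agree up to quantifier rank $k$, and the theorem follows. The displayed isomorphism repackages the description of the components in~\cite[Theorem~2.4]{ahm}; what is new is its use in the classification. It matters that the summands are \emph{all} graphs in $M$, rather than the components or the regions, because a first-order sentence cannot ask for a graph to be connected.

Section~\ref{sec:setup} collects definitions and textbook facts, Section~\ref{sec:components} proves the isomorphism, and Section~\ref{sec:theory} deduces the theorem. Section~\ref{sec:countable} is a supplement, on which the theorem does not depend. There we recover the other two results announced in the introduction of~\cite{ahm}, which concern countable models.

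\section{Set-Up}\label{sec:setup}

The only part of Anti-Foundation that we use is the existence of solutions to flat systems of equations: given a set $I$ and, for $i\in I$, sets $A_i$ and $J_i\subseteq I$, there is a family $(a_i)_{i\in I}$ with
\[
a_i=A_i\cup\set{a_j\mid j\in J_i}\qquad(i\in I).
\]
Thus, like those of~\cite{ahm}, our proofs do not require solutions to be unique. Recall that Foundation is not needed to prove the Completeness Theorem, nor to show that every set belongs to a transitive set and is in bijection with an ordinal.

\begin{defin}
Write $D(x,y)$ for $x\in y\land y\in x$. The \emph{D-graph} $M_1$ of $M\models\ZFA$ is the structure $(M,D)$, in the language $L_1=\set{D}$. A \emph{graph} is a non-empty $L_1$-structure in which $D$ is symmetric; loops are allowed. Let $\Phi$ consist of the $L_1$-sentences which imply that $D$ is symmetric.
\end{defin}

\begin{notation}
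Let $\Gr(M)$ be the set of elements of $M$ which $M$ regards as graphs. We call these \emph{graphs in $M$}, and we do not identify isomorphic ones. Each is viewed as an actual graph, with the vertices and edges that $M$ attributes to it. Connected components and isomorphisms are taken in the metatheory unless we say otherwise.
\end{notation}

A \emph{consistency statement} is a sentence $\Con(\theta)$, where $\theta$ is a standard first-order sentence in a finite language. Satisfaction of a standard sentence by a structure in $M$ is absolute. Hence, for $\phi\in\Phi$, soundness and completeness inside $M$ give
\begin{equation}\label{eq:con}
M\models\Con(\phi)\iff\text{some }G\in\Gr(M)\text{ satisfies }\phi.\tag{$*$}
\end{equation}
As in~\cite{ahm}, other languages are dealt with by the usual coding of structures as graphs~\cite[Theorem~5.5.1]{hodges}, which makes no use of Foundation.

\begin{fact}\label{fact:coding}
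For each sentence $\theta$ in a finite language there is $\phi\in\Phi$ such that $\ZFA\vdash\Con(\theta)\leftrightarrow\Con(\phi)$.
\end{fact}

Write $G\equiv_k H$ if $G$ and $H$ agree on all sentences of quantifier rank at most $k$. For the next fact, see~\cite[Section~2.2]{ef}.

\begin{fact}\label{fact:ef}
Each $\equiv_k$-class of graphs is the class of models of a single sentence in $\Phi$. Moreover, $G\equiv_kH$ if and only if the Duplicator wins the $k$-round Ehrenfeucht--Fra\"iss\'e game on $G$ and $H$.
\end{fact}

We also need a familiar easy case of the Feferman--Vaught theorem~\cite{fv}.

\begin{lemma}\label{lemma:sum}
If $G_i\equiv_kH_i$ for all $i\in I$, then $\bigsqcup_{i\in I}G_i\equiv_k\bigsqcup_{i\in I}H_i$.
\end{lemma}
\begin{proof}
The Duplicator answers a move in $G_i$ or $H_i$ by her winning strategy for that pair, ignoring the moves made elsewhere. No edge joins different summands, so the union of the resulting partial isomorphisms is a partial isomorphism.
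\end{proof}

\section{Connected Components}\label{sec:components}

Anti-Foundation enters the proof of the theorem only through the next lemma. The construction is that of~\cite[Theorem~4]{ac} and~\cite[Proposition~2.3]{ahm}.

\begin{lemma}\label{lemma:embed}
Every graph $G$ in $M\models\ZFA$ is isomorphic to a union of connected components of $M_1$.
\end{lemma}
\begin{proof}
Inside $M$, we may take the vertices of $G$ to be ordinals, and solve
\[
a_i=\set{i}\cup\set{a_j\mid j\text{ is adjacent to }i}\qquad(i\in G).
\]
If $i$ and $j$ are adjacent then $D(a_i,a_j)$. An ordinal $\alpha$ has no $D$-neighbour, since $\alpha\in b\in\alpha$ would give $\alpha\in\alpha$. It follows that $i$ is the only ordinal in $a_i$, so $i\mapsto a_i$ is injective. It also follows that the $D$-neighbours of $a_i$, all of which belong to $a_i$, are exactly the $a_j$ with $j$ adjacent to $i$. Both conclusions remain true when read outside $M$.
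\end{proof}

\begin{pr}\label{pr:sum}
If $M\models\ZFA$ is countable, then $M_1\cong\bigsqcup_{G\in\Gr(M)}G$, and each connected component of $M_1$ occurs infinitely often.
\end{pr}
\begin{proof}
For each connected graph $C$, we count the components isomorphic to $C$ on the two sides.

Suppose that $C$ occurs on the right, say in $G\in\Gr(M)$. The disjoint union of $\omega$ copies of $G$, formed in $M$, contains $C$ as a component infinitely often. This graph is a summand on the right and, by Lemma~\ref{lemma:embed}, isomorphic to a union of components on the left. Both sides are countable, so both counts are $\aleph_0$.

It remains to see that the component of any $a\in M_1$ does occur on the right. In $M$, take a transitive set $t\ni a$. A $D$-neighbour of $x\in t$ belongs to $x$, hence to $t$. So the component of $a$ in $M_1$ is also a component of the graph induced on $t$, which is a graph in $M$.
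\end{proof}

\section{Complete Theories}\label{sec:theory}

The full statement of the theorem involves the following sentences, introduced in~\cite[Definition~4.2]{ahm}.

\begin{defin}
For $\phi\in\Phi$, let $\mu(\phi)$ be $\exists x\,(\neg D(x,x)\land\phi^x)$, where $x$ is a new variable and $\phi^x$ is $\phi$ with its quantifiers restricted to the $D$-neighbours of $x$.
\end{defin}

\begin{thm}\label{thm:main}
For $M,N\models\ZFA$, the following conditions are equivalent.
\begin{enumerate}
\item $M_1\equiv N_1$.
\item $M_1$ and $N_1$ agree on $\mu(\phi)$ for every $\phi\in\Phi$.
\item $M$ and $N$ agree on every consistency statement.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(3)$. By Fact~\ref{fact:coding} we need only consider $\Con(\phi)$ for $\phi\in\Phi$, and we may assume that $\phi$ has $\exists y\,(y=y)$ as a conjunct. It suffices to check that $M\models\Con(\phi)$ if and only if $M_1\models\mu(\phi)$, as the same then applies to $N$. We use~\eqref{eq:con}. If $a$ witnesses $\mu(\phi)$, its neighbours form a non-empty subset of $a$ in $M$, and so induce a graph in $M$ satisfying $\phi$. Conversely, given such a graph, add a loopless vertex adjacent to all the old ones and apply Lemma~\ref{lemma:embed}. The image of the new vertex witnesses $\mu(\phi)$.

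$(3)\Rightarrow(1)$. By L\"owenheim--Skolem we may take $M$ and $N$ countable. Fix $k$, and consider an $\equiv_k$-class of graphs, defined by $\phi\in\Phi$. By~\eqref{eq:con}, it meets $\Gr(M)$ exactly when $M\models\Con(\phi)$, and it then contains $\aleph_0$ members of $\Gr(M)$, since vertices can be renamed. The same goes for $N$. By (3), every $\equiv_k$-class therefore has as many members in $\Gr(M)$ as in $\Gr(N)$. Pairing them off, we obtain from Proposition~\ref{pr:sum} and Lemma~\ref{lemma:sum} that
\[
M_1\;\cong\bigsqcup_{G\in\Gr(M)}G\;\equiv_k\bigsqcup_{H\in\Gr(N)}H\;\cong\;N_1.
\]
As $k$ was arbitrary, $M_1\equiv N_1$.
\end{proof}

The description of the completions in~\cite[Corollary~4.15]{ahm} follows as it does there.

\begin{co}
Let $T$ be the set of sentences true in all D-graphs. A completion of $T$ is determined by which of the $\mu(\phi)$ it contains.
\end{co}
\begin{proof}
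If $\ZFA$ refutes an $L_1$-sentence, its negation is in $T$. So, by compactness, every completion of $T$ is consistent with $\ZFA$, and thus has the form $\Th(M_1)$. Now use Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Allowing consistency statements for recursively axiomatised theories would not change condition~(3). Such a statement $\psi$ is $\Pi^0_1$, and $\ZFA$ proves $\psi\leftrightarrow\Con(\mathsf Q+\psi)$, because Robinson's arithmetic $\mathsf Q$ is sound and $\Sigma^0_1$-complete.
\end{rem}

\section{Countable Models}\label{sec:countable}

We finish by recovering~\cite[Corollaries~3.5 and~4.17]{ahm}. These also concern the \emph{SD-graph} $M_0=(M,S,D)$, where $S(x,y)$ stands for $x\in y\lor y\in x$. Part~1 below is the counting argument of~\cite{ahm}, with components in place of types. Part~2 is a quick consequence of Proposition~\ref{pr:sum}.

\begin{co}\label{co:many}
Let $M\models\ZFA$.
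\begin{enumerate}
\item There are $2^{\aleph_0}$ countable models of $\Th(M)$ whose D-graphs, and hence whose SD-graphs, are pairwise non-isomorphic.
\item $\Th(M_1)$ has $2^{\aleph_0}$ pairwise non-isomorphic countable models which are not D-graphs of models of $\ZFA$.
\end{enumerate}
\end{co}
\begin{proof}
For $A\subseteq\omega$, let $R_A$ be the infinite path $0,1,2,\ldots$ with loops at the members of $A$. These graphs are pairwise non-isomorphic. By compactness, some countable $M^A\equiv M$ contains a set $c$ of natural numbers whose standard members are those of $A$. Then $R_A$ is a component of the graph $R_c$ formed in $M^A$, so it occurs as a component of $M^A_1$ by Lemma~\ref{lemma:embed}. A countable graph has only countably many components, and part~1 follows.

For part~2, take $M$ countable, and let $A$ be any of the $2^{\aleph_0}$ sets for which $R_A$ does not occur as a component of $M_1$. By Lemma~\ref{lemma:sum} and Proposition~\ref{pr:sum},
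\[
M_1\sqcup R_A\equiv M^A_1\sqcup R_A\cong M^A_1\equiv M_1.
\]
In $M_1\sqcup R_A$ the component $R_A$, and no other, occurs exactly once. So this graph determines $A$, and by Proposition~\ref{pr:sum} it is not a D-graph.
\end{proof}

SD-graphs do not split as disjoint unions. To find a model of $\Th(M_0)$ which is not an SD-graph we keep the Hanf-style argument of~\cite[Theorem~4.16]{ahm}, and only shorten its bookkeeping by means of a transitive set.

\begin{lemma}[$\ZFA$]\label{lemma:copy}
Let $X$ and $Y$ be sets, and let $Q_x\subseteq Y$ for $x\in X$. There is an $\in$-isomorphism $s$ from $X$ onto a set disjoint from $Y$ and closed under taking $D$-neighbours, such that $S(s(x),y)\leftrightarrow y\in Q_x$ for all $x\in X$ and $y\in Y$.
\end{lemma}
\begin{proof}
Take a transitive $t\supseteq Y$ and distinct non-zero ordinals $\alpha_x\notin t$, for $x\in X$. The \emph{tags} $h_x=\set{\alpha_x}$ are neither ordinals nor members of $t$. Solve
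\[
s(x)=\set{h_x}\cup Q_x\cup\set{s(z)\mid z\in X\cap x}\qquad(x\in X).
\]
Since $s(x)$ contains a tag, it is not an ordinal, a tag, or a member of $t$. So the three terms on the right list, respectively, the tags, the members of $t$ and the values of $s$ which belong to $s(x)$. In particular, $s$ is injective and is an $\in$-isomorphism onto its image. Moreover, $s(x)$ belongs to no tag and to no member of $t$, which gives the assertions about $D$ and $S$.
\end{proof}

\begin{thm}
For each $M\models\ZFA$, some countable model of $\Th(M_0)$ has all its $D$-components of finite diameter. Such a model is not the SD-graph of a model of $\ZFA$.
\end{thm}
\begin{proof}
The second assertion holds because $R_\emptyset$ occurs as a component of every D-graph, by Lemma~\ref{lemma:embed}. For the first, take $M$ countable and let $F$ be the substructure of $M_0$ on the union of the components of $M_1$ of finite diameter. For $r\in\omega$, let $B_r(\bar a)$ consist of the points within distance $r$ of the tuple $\bar a$ in $M_1$; these form a set in $M$. Write $\bar a\sim_r\bar b$ if $M$ contains an $\set{S,D}$-isomorphism $B_r(\bar a)\to B_r(\bar b)$ sending $\bar a$ to $\bar b$.

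Suppose that $g$ witnesses $\bar a\sim_{3r+1}\bar b$, and let $a\in M$. We claim that $\bar aa\sim_r\bar bb$ for some $b$, which lies in $F$ if $\bar b$ does. If $a\in B_{2r+1}(\bar a)$, put $b=g(a)$ and restrict $g$; this works because paths of length at most $r$ from $a$ and $b$ stay in the domain and range of $g$ respectively. Otherwise $X=B_r(a)$ is disjoint from $B_r(\bar a)$ and has no $D$-edge to it. Apply Lemma~\ref{lemma:copy} in $M$, with
\[
Y=B_r(\bar b),\qquad Q_x=\set{g(c)\mid c\in B_r(\bar a),\ S(x,c)},
\]
and put $b=s(a)$. Then $s[X]=B_r(b)$ is a whole component of $M_1$, so $b\in F$, and the union of $s$ with the restriction of $g$ to $B_r(\bar a)$ witnesses $\bar aa\sim_r\bar bb$.

Let $r_0=0$ and $r_{j+1}=3r_j+1$. By the claim and the symmetry of $\sim_r$, in any finite game on $M_0$ and $F$ the Duplicator can ensure that $\bar a\sim_{r_j}\bar b$ when $j$ rounds remain. At the end $\bar a\sim_0\bar b$, so she wins. Hence $F\equiv M_0$.
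\end{proof}

\begin{thebibliography}{9}
\bibitem{aczel} P.~Aczel, \emph{Non-Well-Founded Sets}, CSLI Lecture Notes 14, Stanford, 1988.

\bibitem{ac} B.~Adam-Day and P.~J.~Cameron, Undirecting membership in models of Anti-Foundation, \emph{Aequationes Mathematicae} 95 (2021), 393--400. Numbering refers to arXiv:1708.07943.

\bibitem{ahm} B.~Adam-Day, J.~Howe and R.~Mennuni, On double-membership graphs of models of Anti-Foundation, \emph{Bulletin of Symbolic Logic}, doi:10.1017/bsl.2022.37. Numbering refers to arXiv:1908.02708.

\bibitem{ef} H.-D.~Ebbinghaus and J.~Flum, \emph{Finite Model Theory}, second edition, Springer, 1999.

\bibitem{fv} S.~Feferman and R.~L.~Vaught, The first order properties of products of algebraic systems, \emph{Fundamenta Mathematicae} 47 (1959), 57--103.

\bibitem{fortihonsell} M.~Forti and F.~Honsell, Set theory with free construction principles, \emph{Annali della Scuola Normale Superiore di Pisa, Classe di Scienze} (4) 10 (1983), 493--522.

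\bibitem{hodges} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.
\end{thebibliography}

\end{document}
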